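\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{definition}[df]{Definition}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{proposition}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{corollary}[df]{Corollary}
\newtheorem{question}[df]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Natural boundaries of the periodic solutions of Wright's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The periodic solutions of Wright's equation
\[ y'(t)=-\alpha y(t-1)[1+y(t)] \]
are known to be real analytic. We determine how far they extend into the complex plane. No nonconstant periodic solution is entire, and the boundary of its strip of analyticity is a natural boundary if and only if its period is irrational. The same holds for the Lasota--Wa\.zewska equation. For the slowly oscillating solution of Wright's equation, we also find the width of the strip asymptotically at both ends of the global branch, and with it the exact exponential decay rate of the Fourier coefficients.
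\end{abstract}

\section{Introduction}\label{sec:intro}

The delay equation
\begin{equation}\label{eq:wright}
y'(t)=-\alpha y(t-1)[1+y(t)],\qquad \alpha>0,
\end{equation}
has been a test case for the theory of functional differential equations since Wright's paper of 1955 \cite{W}. Jones showed that it has nonconstant periodic solutions when $\alpha>\pi/2$ \cite{Jones}. The most studied ones are of the following kind.

\begin{definition}\label{def:sops}
{\em A solution of (\ref{eq:wright}) with minimal period $p$ is a {\em slowly oscillating periodic solution} (SOPS) if, after a time shift, it is positive on $(0,q)$ and negative on $(q,p)$, where $q>1$ and $p-q>1$.}
\end{definition}

For each $\alpha>\pi/2$ there is exactly one SOPS up to translation, by a theorem of Jaquette \cite{Jaq}. These solutions form a branch that starts at a Hopf bifurcation \cite{CMP}, and their period grows without bound along it \cite{N83}.

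Much less is known about periodic solutions as functions of a complex variable. They are real analytic \cite{W,N73}, a property that may fail when the delay is not constant \cite{MPN}. Hence every periodic solution is holomorphic in a largest strip
\[ S(\sigma)=\{t\in\mathbb{C}:\ |\im t|<\sigma\},\qquad 0<\sigma\le\infty . \]
If $y(t)=\sum_k c_ke^{ik\omega t}$, with $\omega=2\pi/p$, the theory of Laurent series gives
\begin{equation}\label{eq:decay}
\limsup_{k\to\infty}|c_k|^{1/k}=e^{-\omega\sigma}.
\end{equation}
The number $\sigma$ therefore governs the convergence of the Fourier expansions on which the computer-assisted proofs in \cite{BJ,Jaq} rest. As far as we know, the following question has remained open.

\begin{question}\label{q}
Is $\sigma$ finite? If it is, how large is it, and can the solution be continued across the boundary of $S(\sigma)$?
\end{question}

Different answers are plausible. Solving (\ref{eq:wright}) forward in time only requires quadratures, which create no singularities, and this suggests that periodic solutions might be entire. On the other hand, the version of (\ref{eq:wright}) with uniformly distributed delay has a periodic solution given by elliptic functions \cite{Nak}, which is meromorphic in the plane.

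The qualitative part of our answer applies to the more general equation
\begin{equation}\label{eq:x}
x'(t)=-\mu x(t)+\alpha\left[1-e^{x(t-1)}\right],\qquad \mu\ge0,\ \alpha>0 .
\end{equation}
For $\mu=0$, this is (\ref{eq:wright}) in the variable $x=\log(1+y)$. For $\mu>0$, it is the blood cell model of Wa\.zewska and Lasota \cite{WL}, after an affine change of the unknown and a rescaling of time. When $\sigma<\infty$, let $\Gamma$ be the line $\im t=\sigma$. A point of $\Gamma$ is called {\em regular} if the solution extends holomorphically from $S(\sigma)$ to a disc centered at that point. If no point is regular, $\Gamma$ is a {\em natural boundary}. The line $\im t=-\sigma$ behaves in the same way, by reflection.

\begin{theorem}\label{thm:main}
Consider a nonconstant real periodic solution of (\ref{eq:wright}) or of (\ref{eq:x}), with minimal period $p$. Then $\sigma<\infty$. Moreover,
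\begin{enumerate}
\item[\rm(a)] if $p$ is irrational, $\Gamma$ is a natural boundary;
\item[\rm(b)] if $p$ is rational, the regular points form an open and dense proper subset of $\Gamma$.
\end{enumerate}
\end{theorem}

To state the quantitative part, define a power series $\Psi(\zeta)=\sum_{k\ge1}\psi_k\zeta^k$ by
\begin{equation}\label{eq:psi}
\psi_1=1,\qquad (ik-i^k)\,\psi_k=\sum_{j=1}^{k-1}i^j\psi_j\psi_{k-j}\quad(k\ge2),
\end{equation}
and let $R$ be its radius of convergence. Denote by $\sigma(\alpha)$ the value of $\sigma$ for the SOPS of (\ref{eq:wright}).

\begin{theorem}\label{thm:width}
\begin{enumerate}
\item[\rm(a)] We have $0<R<\infty$, and as $\alpha\downarrow\pi/2$,
\[ \sigma(\alpha)=\frac1\pi\log\frac{(3\pi-2)R^2}{10\,(\alpha-\pi/2)}+o(1). \]
\item[\rm(b)] As $\alpha\to\infty$, we have $\alpha\,\sigma(\alpha)\to\pi/2$, and the Fourier coefficients of the SOPS satisfy
\[ \limsup_{k\to\infty}|c_k|^{1/k}=\exp\left(-(\pi^2+o(1))\,e^{-\alpha}\right). \]
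\end{enumerate}
\end{theorem}

Some remarks on these statements are in order. Theorem~\ref{thm:main} assumes nothing about slow oscillation or stability. Both of its cases occur: near $\alpha=\pi/2$ the period of the SOPS is a continuous, strictly monotone function of $\alpha$ (see (\ref{eq:hopf}) below), so each case holds for a dense set of parameters there. The harder case is (b). A rational period reduces the problem to an analytic system of ordinary differential equations, but such systems can have natural boundaries, as the Darboux--Halphen system shows. We rule this out by using the fact that the feedback is an exponential.

The proofs adapt several known ideas. Our growth bound is of Borel type; growth arguments from value distribution theory have been applied to meromorphic solutions of delay equations in \cite{HK}. Our path lemma is a relative of the results of MacLane \cite{M} and of Lewis, Rossi and Weitsman \cite{LRW} on asymptotic paths. Near $\alpha=\pi/2$ we remove the degeneracy of the Hopf point by rescaling with the amplitude, as in \cite[Section 5.4]{L}. Here it is the Fourier variable that is rescaled, rather than the unknown.

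Section~\ref{sec:setup} fixes the notation and reduces (\ref{eq:wright}) to (\ref{eq:x}). Section~\ref{sec:growth} contains the growth bound. Theorems~\ref{thm:main} and \ref{thm:width} are proved in Sections~\ref{sec:proof1} and \ref{sec:proof2}, and Section~\ref{sec:future} lists what remains open.

\section{Set up of the problem in the complex plane}\label{sec:setup}

Let $y$ be a nonconstant real periodic solution of (\ref{eq:wright}), and put $N=1+y$. Then
\begin{equation}\label{eq:N}
N'(t)=\alpha N(t)[1-N(t-1)].
\end{equation}
Viewing this as a linear equation for $N(t)$, we see that $N$ has no real zero. If $N$ were negative, it would be strictly decreasing. Hence $N>0$, and $x=\log N$ is a periodic solution of (\ref{eq:x}) with $\mu=0$. Since $x'(t)=-\alpha y(t-1)$, the mean of $y$ is zero.

If $y$ is holomorphic in a strip, (\ref{eq:N}) holds there and $N$ has no zero in the strip, for the same reason. Thus $x$ and $y$ have the same $\sigma$. A point that is regular for $x$ is regular for $y$. If $t_0$ is regular for $y$, then $t_0+1$ is regular for $x$, because $x'(t)=-\alpha y(t-1)$. It is therefore enough to prove Theorem~\ref{thm:main} for (\ref{eq:x}).

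From now on, $x$ is a nonconstant real periodic solution of (\ref{eq:x}), and $N=e^x$. By Nussbaum's theorem \cite{N73}, $x$ is real analytic, so $\sigma>0$. By the identity theorem, the equation and the periodicity hold throughout $S(\sigma)$. We write
\[ x(t)=\sum_{k\in\mathbb{Z}}a_ke^{ik\omega t},\qquad a_{-k}=\overline{a_k}, \]
and for $0\le s<\sigma$ we set
\[ M(s)=\max\Big\{1,\ \max_{|\im t|\le s}|N(t)|\Big\}. \]

\section{A growth bound}\label{sec:growth}

The equation expresses $e^x$ linearly in terms of $x$ and $x'$, while these are controlled by $\log|e^x|$ on a slightly wider strip. This limits the size of $N$ in terms of the distance to $\Gamma$. Define
\begin{equation}\label{eq:D}
D=1+\frac{\mu|a_0|}{\alpha}+\frac{4(1+\mu)(1+|a_0|)}{\alpha\omega}.
\end{equation}

\begin{proposition}\label{prop:growth}
If $s\ge0$, $0<\delta\le1$ and $s+\delta<\sigma$, then
\[ M(s)\le 2^{10}D^2\delta^{-4}. \]
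\end{proposition}

\begin{proof}
Let $0<\eta\le1$ with $s'=s+\eta<\sigma$, and let $L=\log M(s')\ge0$. For real $\tau$,
\[ \re x(\tau+is')=\sum_k a_k\cosh(k\omega s')\,e^{ik\omega\tau}. \]
The function $L-\re x(\tau+is')$ is nonnegative and has mean $L-a_0$. Hence
\[ |a_k|\cosh(k\omega s')\le L+|a_0|\qquad(k\neq0). \]
For $k\ge1$ we have $\cosh(k\omega s)\le2e^{-k\omega\eta}\cosh(k\omega s')$. Also $\sum_{k\ge1}e^{-kb}\le b^{-1}$ and $\sum_{k\ge1}ke^{-kb}\le b^{-2}$ for $b>0$. Consequently, for $|\im t|\le s$,
\begin{equation}\label{eq:BC}
|x(t)-a_0|\le\frac{4(L+|a_0|)}{\omega\eta},\qquad |x'(t)|\le\frac{4(L+|a_0|)}{\omega\eta^2}.
\end{equation}
By (\ref{eq:x}), $\alpha N(t-1)=\alpha-\mu x(t)-x'(t)$. Together with (\ref{eq:BC}) and the inequality $1+\log M\le2\sqrt M$, this gives
\[ M(s)\le D\eta^{-2}(1+L)\le 2D\eta^{-2}M(s+\eta)^{1/2}. \]
Apply this estimate successively with $\eta=\delta2^{-j-1}$, $j=0,1,\dots,J-1$. Since $M$ is nondecreasing,
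\[ M(s)\le M(s+\delta)^{2^{-J}}\prod_{j=0}^{J-1}\left(2D\delta^{-2}4^{j+1}\right)^{2^{-j}}. \]
As $J\to\infty$, the right-hand side tends to $(2D\delta^{-2})^2\,4^4$.
\end{proof}

\begin{corollary}\label{cor:finite}
We have $\sigma<\infty$. With $d(t)=\sigma-|\im t|$, there is a constant $C$ such that $|x(t)|\le C\,d(t)^{-2}$ in $S(\sigma)$.
\end{corollary}

\begin{proof}
If $\sigma=\infty$, Proposition~\ref{prop:growth} with $\delta=1$ shows that $N$ is a bounded entire function. Then $x$ is constant, which is excluded. For the second claim, use (\ref{eq:BC}) with $s=|\im t|$ and $\eta=\min\{1,d(t)/3\}$. Proposition~\ref{prop:growth} with $\delta=\eta$ gives $L\le\log(2^{10}D^2\eta^{-4})$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof1}

The finiteness of $\sigma$ is part of Corollary~\ref{cor:finite}. Let $U\subset\Gamma$ be the set of regular points. It is open and invariant under translation by $\pm p$. The extensions to two overlapping discs centered on $\Gamma$ agree, since the overlap is connected and meets $S(\sigma)$. If $U=\Gamma$, then compactness modulo $p$ and reflection would extend $x$ to a wider strip. Hence
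\begin{equation}\label{eq:U}
U\neq\Gamma .
\end{equation}

\subsection{First part of the proof: irrational periods}

Suppose that $x$ extends to a disc $\Delta$ centered at $t_0\in\Gamma$. On $\Delta+1$, equation (\ref{eq:x}) is a linear ordinary differential equation for $x(t)$ with a holomorphic forcing term. So $x$ extends to $\Delta+1$, and therefore $U+1\subset U$.

Assume that $p$ is irrational and $U\ne\emptyset$. For any $t\in\Gamma$, the points $t-j$, $j=0,1,\dots$, are dense in $\Gamma$ modulo $p$. One of them lies in $U$, and hence so does $t$. This contradicts (\ref{eq:U}) and proves (a).

\subsection{Paths of finite length}

For rational periods we need to approach $\Gamma$ along a path of finite length on which $e^x$ stays bounded. The next lemma provides such paths. Its proof uses Koebe's distortion theorems \cite{P} and standard facts about positive harmonic functions and derivatives of measures \cite{Ru}.

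\begin{lemma}\label{lem:path}
Let $u$ be harmonic in $S(\sigma)$ with $|u|\le C\,d^{-2}$, and let $I\subset\Gamma$ be a closed interval of positive length. Then some point of $I$ is the endpoint of a path of finite length in $S(\sigma)$ on which $u$ is bounded above.
\end{lemma}

\begin{proof}
We may assume that $I=[t_a,t_b]$ has length less than $\sigma$. Put
\[ \zeta=\frac{t-t_a}{t_b-t},\qquad G=\left\{t:\ -\frac\pi8<\arg\zeta<0\right\}. \]
The lens $G$ lies in $\{0<\im t<\sigma\}$. It is bounded by $I$ and by an open circular arc $\mathcal C$. The harmonic function $P=\re(\zeta^3+\zeta^{-3})$ satisfies
\[ P\ge\cos(3\pi/8)\left(|\zeta|^3+|\zeta|^{-3}\right)>0\quad\text{on }G\cup\mathcal C. \]
On $\mathcal C$, the quantity $d(t)$ is comparable to the distance from $t$ to $\{t_a,t_b\}$. Hence $\hat u=u+P$ tends to $+\infty$ at both ends of $\mathcal C$, and $c_0=\inf_{\mathcal C}\hat u$ is finite. Since $u\le\hat u$, it suffices to bound $\hat u$ from above along a path.

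If $\hat u$ is bounded below in $G$, Fatou's theorem shows that it has a finite limit along the vertical segment ending at almost every point of $I$, and we are done.

Otherwise, fix $c<c_0$ and let $\Omega$ be a component of the nonempty set $\{t\in G:\hat u(t)<c\}$. It is simply connected by the maximum principle, and
\begin{equation}\label{eq:bdry}
\partial\Omega\subset I\cup\{t\in G:\ \hat u(t)=c\}.
\end{equation}
Let $\varphi$ map the unit disc $\mathbb D$ conformally onto $\Omega$. The function $h=c-\hat u\circ\varphi$ is positive and harmonic, so it is the Poisson integral of a nonzero finite positive measure $\nu$. In what follows, constants may change from line to line. From $P>0$ and from Koebe's theorem we obtain
\begin{equation}\label{eq:koebe}
h(z)\le C\,d(\varphi(z))^{-2},\qquad (1-|z|)\,|\varphi'(z)|\le4\,d(\varphi(z)).
\end{equation}

We claim that
\begin{equation}\label{eq:area}
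\iint_{\mathbb D}|\varphi'|\,h\,dA<\infty .
\end{equation}
Let $E$ be the set where $h(z)\le(1-|z|)^{-1/2}$. Since $h$ has mean $h(0)$ on each circle $|z|=r$, the integral $\iint_Eh^2\,dA$ is finite. The integral $\iint_{\mathbb D}|\varphi'|^2dA$ is the area of $\Omega$, which is also finite. The Cauchy--Schwarz inequality therefore bounds the part of (\ref{eq:area}) over $E$. Outside $E$, (\ref{eq:koebe}) gives $d(\varphi(z))\le C(1-|z|)^{1/4}$, and so $|\varphi'(z)|\le C(1-|z|)^{-3/4}$. Using the mean of $h$ once more, we obtain (\ref{eq:area}).

Let $|\xi|=1$ and $|\vartheta-\arg\xi|\le1-r$. The Poisson kernel with pole $\xi$ is at least $C^{-1}(1-r)^{-1}$ at $re^{i\vartheta}$, and $|\varphi'(r\xi)|\le C|\varphi'(re^{i\vartheta})|$ by the distortion theorem. By Fubini's theorem,
\[ \int|\varphi'(r\xi)|\,d\nu(\xi)\le C\int_0^{2\pi}|\varphi'(re^{i\vartheta})|\,h(re^{i\vartheta})\,d\vartheta . \]
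Integrate in $r$ and use (\ref{eq:area}). It follows that the path $r\mapsto\varphi(r\xi)$ has finite length for $\nu$-almost every $\xi$.

At $\nu$-almost every $\xi$, the symmetric derivative of $\nu$ with respect to arc length exists in $(0,\infty]$. By the same lower bound on the Poisson kernel, $\liminf_{r\to1}h(r\xi)>0$ at such points. Choose $\xi$ with both properties. The corresponding path converges to a point $t_*\in\partial\Omega$, and $\hat u$ does not tend to $c$ along it. By (\ref{eq:bdry}), $t_*\in I$. Finally, $\hat u<c$ on the path.
\end{proof}

\subsection{Second part of the proof: rational periods}

Let $p$ be rational. Then some positive integer $n$ is a period of $x$, and the functions $X_j(t)=x(t+j)$, $j\in\mathbb Z/n\mathbb Z$, solve the system
\begin{equation}\label{eq:ode}
X_j'=-\mu X_j+\alpha\left[1-e^{X_{j-1}}\right].
\end{equation}
Let $I\subset\Gamma$ be a closed interval of positive length. By Corollary~\ref{cor:finite}, Lemma~\ref{lem:path} applies to $u=\re x$. We obtain a path $\gamma$ of finite length, ending at some $t_*\in I$, on which $e^{X_0}$ is bounded.

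If $e^{X_{j-1}}$ is bounded on $\gamma$, then so is
\[ \left(e^{\mu t}X_j\right)'=\alpha e^{\mu t}\left[1-e^{X_{j-1}}\right]. \]
Since $\gamma$ has finite length, $X_j$ is then bounded on $\gamma$, and so is $e^{X_j}$. After $n$ steps we conclude that the whole vector $(X_1,\dots,X_n)$ is bounded on $\gamma$.

By Cauchy's existence theorem, there is $r>0$ with the following property. For every $t'\in\gamma$, the solution of (\ref{eq:ode}) with initial value $(X_j(t'))_j$ at $t'$ is holomorphic in the disc $|t-t'|<r$. It coincides with $(X_j)_j$ on the intersection of this disc with $S(\sigma)$, which is convex. Taking $|t'-t_*|<r$, we see that $t_*\in U$. Thus $U$ is dense in $\Gamma$. Together with (\ref{eq:U}), this proves (b). \qed

\section{The proof of Theorem~\ref{thm:width}}\label{sec:proof2}

In this section $\mu=0$ and $y=e^x-1$ is the SOPS of (\ref{eq:wright}). We use three published facts.
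\begin{enumerate}
\item[(F1)] For each $\alpha>\pi/2$ the SOPS exists and is unique up to translation \cite{Jones,Jaq}.
\item[(F2)] For small $\varepsilon>0$ there is a SOPS with $|c_1|=\varepsilon$ and $\max|y|=O(\varepsilon)$. Its parameter and its frequency are smooth functions of $\varepsilon$, and \cite{CMP,BJ}
\begin{equation}\label{eq:hopf}
\alpha=\frac\pi2+\frac{3\pi-2}{10}\,\varepsilon^2+O(\varepsilon^3),\qquad \omega=\frac\pi2-\frac{\varepsilon^2}{5}+O(\varepsilon^3).
\end{equation}
\item[(F3)] The period of the SOPS tends to infinity as $\alpha\to\infty$ \cite{N83}.
\end{enumerate}

\subsection{Continuation in the imaginary direction}

Proposition~\ref{prop:growth} says that a large solution is close to the edge of its strip. We also need the converse. For $0\le s<\sigma$ let $m(s)=\max_{|\im t|\le s}|y(t)|$. This function is continuous and nondecreasing. By the maximum principle and reflection, the maximum is attained on the line $\im t=s$.

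\begin{lemma}\label{lem:cont}
If $m(s)\le K$, then $\sigma\ge s+\alpha^{-1}\log(1+1/K)$, and
\[ m(s+r)\le V(r):=\frac{Ke^{\alpha r}}{1+K-Ke^{\alpha r}}\qquad\text{for }0\le r<\alpha^{-1}\log(1+1/K). \]
In particular, $m(s)\to\infty$ as $s\uparrow\sigma$.
\end{lemma}

\begin{proof}
The function $V$ solves $V'=\alpha V(1+V)$ with $V(0)=K$. Differentiating (\ref{eq:wright}) repeatedly and using Leibniz's rule, we find by induction that $|y^{(k)}(t)|\le V^{(k)}(0)$ for all $k\geq 0$ and $|\im t|\le s$. The Taylor series of $y$ at these points are thus majorized by that of $V$. The latter has radius of convergence $\alpha^{-1}\log(1+1/K)$.
\end{proof}

\subsection{First part of the proof: the limit \boldmath$\alpha\downarrow\pi/2$\unboldmath}

By (F1) and (F2), it suffices to consider a sequence of solutions $y_n$ on the Hopf branch with $\varepsilon_n\to0$. Translate time so that $c_1=c_{-1}=\varepsilon_n$, and define $Y_n$ by
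\[ y_n(t)=Y_n(\zeta),\qquad \zeta=\varepsilon_ne^{-i\omega_nt}. \]
Then $Y_n$ is holomorphic in a maximal annulus which contains $|\zeta|=\varepsilon_n$ and has outer radius
\begin{equation}\label{eq:rho}
\rho_n=\varepsilon_ne^{\omega_n\sigma_n}.
\end{equation}
In the Laurent series of $Y_n$, the constant term is $0$ and the coefficient of $\zeta$ is $1$. Equation (\ref{eq:wright}) becomes
\[ i\omega_n\zeta\,Y_n'(\zeta)=\alpha_nY_n(e^{i\omega_n}\zeta)\,[1+Y_n(\zeta)], \]
and its limit as $n\to\infty$ is
\begin{equation}\label{eq:limit}
i\zeta\,Y'(\zeta)=Y(i\zeta)\,[1+Y(\zeta)].
\end{equation}
Note that $ik\ne i^k$ for $k\ge2$. Comparing coefficients and using (\ref{eq:psi}), we get the following uniqueness property: if $Y$ is holomorphic near $0$, solves (\ref{eq:limit}) and has $Y(0)=0$, then its Taylor coefficients are $Y'(0)^k\psi_k$.

Let $K_n(r)=\max_{|\zeta|=r}|Y_n|$ for $\varepsilon_n\le r<\rho_n$. This is the function $m$ in the new variable, so it is nondecreasing. We show in three steps that $\rho_n\to R$.

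\medskip
\noindent{\em Step 1: a uniform bound on a fixed circle.} Since $K_n(\varepsilon_n)\to0$, Lemma~\ref{lem:cont} provides $r_n$ with $K_n(r_n)=1$, and it shows that $r_n/\varepsilon_n\to\infty$. It also shows that the functions $Y_n(r_n\zeta)$ are uniformly bounded on $\varepsilon_n/r_n\le|\zeta|\le1+c$, for a fixed $c>0$.

Suppose that $r_n\to0$ along a subsequence. By Montel's theorem, a further subsequence of $Y_n(r_n\zeta)$ converges locally uniformly on $0<|\zeta|<1+c$. The limit $Y$ is bounded, hence holomorphic at $0$, and it solves (\ref{eq:limit}). It has $Y(0)=0$ and $Y'(0)=\lim r_n=0$, so it vanishes identically. This contradicts $\max_{|\zeta|=1}|Y|=1$. Hence $\liminf r_n>0$.

\medskip
\noindent{\em Step 2: $\liminf\rho_n\ge R>0$.} Let $r_*$ be the supremum of those $r$ for which $r<\rho_n$ for all large $n$ and $\limsup K_n(r)<\infty$. By Step~1, $r_*>0$. By Montel's theorem and the uniqueness property, $Y_n\to\Psi$ locally uniformly on $0<|\zeta|<r_*$. In particular, $R\ge r_*$.

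Suppose that $r_*<R$, and put $K=1+\max_{|\zeta|\le r_*}|\Psi|$. For each $r<r_*$ we have $K_n(r)\le K$ when $n$ is large. Lemma~\ref{lem:cont} then bounds $K_n((1+c)r)$ uniformly in $n$, where $c>0$ depends only on $K$. For $r$ close to $r_*$, this contradicts the definition of $r_*$. Hence $r_*=R$.

\medskip
\noindent{\em Step 3: $\limsup\rho_n\le R<\infty$.} The constants $D$ in (\ref{eq:D}) stay bounded along the sequence. By Proposition~\ref{prop:growth}, there is a constant $C$ such that, for $0<\delta\le1$,
\begin{equation}\label{eq:Kn}
K_n(r)\le C\delta^{-4}\qquad\text{whenever }\varepsilon_n\le r<\rho_ne^{-\omega_n\delta}.
\end{equation}
If $\rho_n\to\rho\le\infty$ along a subsequence, then (\ref{eq:Kn}) and Montel's theorem show that $\Psi$ is holomorphic in $|\zeta|<\rho$. Thus $\rho\le R$. If $R=\infty$, then $\rho_n\to\infty$ by Step~2, and (\ref{eq:Kn}) with $\delta=1$ makes $\Psi$ a bounded entire function. This is impossible, since $\psi_1=1$.

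\medskip
We have shown that $\rho_n\to R\in(0,\infty)$. By (\ref{eq:rho}) and (\ref{eq:hopf}),
\[ \sigma_n=\frac1{\omega_n}\log\frac{\rho_n}{\varepsilon_n}=\frac1\pi\log\frac{R^2}{\varepsilon_n^2}+o(1). \]
Expressing $\varepsilon_n^2$ in terms of $\alpha_n$ by (\ref{eq:hopf}) gives Theorem~\ref{thm:width}(a).

\subsection{Second part of the proof: the limit \boldmath$\alpha\to\infty$\unboldmath}

Normalize the SOPS as in Definition~\ref{def:sops}, so that $x(0)=0$, and put $\lambda=e^{-\alpha}$. Throughout, $\alpha$ is large, and hence so is $p$ by (F3). The letter $C$ denotes absolute constants. We begin on the real axis.

\begin{lemma}\label{lem:real}
The function $x$ decreases on $[1,q+1]$ and increases on $[q+1,p+1]$, and $q<3$. Moreover,
\[ N\le e\lambda\ \text{ on }[4-p,-1],\qquad x(t)\le\frac{\alpha t}{2}\ \text{ on }[5-p,0],\qquad D\le e^{3\alpha}. \]
\end{lemma}

\begin{proof}
The monotonicity follows from $x'(t)=\alpha[1-N(t-1)]$. If $q\ge3$, then $x'\le-\alpha x(2)$ on $[2,3]$. This gives $x(3)\le(1-\alpha)x(2)<0$, a contradiction. So $q<3$, and $x$ increases on $[4-p,1]$.

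Let $b=-x(-1)>0$. Then
\[ b=\alpha\int_{-2}^{-1}(1-N)\,dt\ge\alpha(1-e^{-b})\ge\frac{\alpha b}{1+b}. \]
Hence $b\ge\alpha-1$, which is the bound on $N$. That bound gives $x'\ge\alpha/2$ on $[5-p,0]$, and the bound on $x$ follows.

Finally, $\max x=x(1)\le\alpha$ and $\min x=x(q+1)\ge-\alpha e^\alpha$. Thus $|a_0|\le\alpha e^\alpha$ and $p\le5+2e^\alpha$, and (\ref{eq:D}) gives the bound on $D$.
\end{proof}

Now fix $s$ with $0\le s<\sigma$ and $\alpha s\le\pi$. For real $\tau$, let $\ell(\tau)=\max_{|r|\le s}|N(\tau+ir)|$. Integrating the equation for $x$ along a vertical segment, we get
\[ \ell(\tau)\le N(\tau)\,e^{\pi\ell(\tau-1)}. \]
By induction over intervals of length one, this has the following consequence.
\begin{enumerate}
\item[(P)] If $\ell\le\frac32e\lambda$ on $[\tau_0-1,\tau_0]$ and $N\le e\lambda$ on $[\tau_0,\tau_1]$, then $\ell\le\frac32e\lambda$ on $[\tau_0-1,\tau_1]$.
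\end{enumerate}
Define
\[ w(t)=e^{\alpha(t-1)},\qquad v(t)=w(t-1)=\lambda w(t),\qquad J(t)=\alpha t-x(t). \]
Then $N=e^{\alpha t-J}$, and
\begin{equation}\label{eq:J}
J(t)=\alpha\int_0^tN(r-1)\,dr=\alpha\int_0^tw(r)\,e^{-J(r-1)}\,dr .
\end{equation}
We always integrate along the real axis to $\re t$ and then vertically. On this path,
\[ \alpha\int|w|\,|dr|\le C\max\{\lambda,|w(t)|\}. \]

\begin{lemma}\label{lem:spike}
Assume that
\begin{equation}\label{eq:H}
\ell\le2e\lambda\quad\text{on }[-3,-1].
\end{equation}
Then, for $|\im t|\le s$,
\begin{align}
|J-w|&\le C\lambda &&\text{if }-1\le\re t\le1,\label{eq:J1}\\
\left|J-\lambda^{-1}(1-e^{-v})\right|&\le C\lambda|w| &&\text{if }1\le\re t\le2,\label{eq:J2}\\
|J-w|&\le C\lambda|w|^2 &&\text{if }1\le\re t\le2.\label{eq:J3}
\end{align}
\end{lemma}

\begin{proof}
The first integral in (\ref{eq:J}) shows that $|J|\le1$ for $-2\le\re t\le0$. The second integral then gives $|J|\le C\lambda$ for $-1\le\re t\le0$, where also $|w|\le\lambda$. Inserting this bound into (\ref{eq:J}) gives (\ref{eq:J1}) for $0\le\re t\le1$.

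For $0\le\re r\le2$, we have $|v(r)|\le1$, and (\ref{eq:J1}) gives $e^{-J(r-1)}=e^{-v(r)}+O(\lambda)$. Since
\[ \alpha\int_0^tw\,e^{-v}\,dr=\lambda^{-1}\left(e^{-\lambda^2}-e^{-v(t)}\right), \]
we obtain (\ref{eq:J2}). Finally, (\ref{eq:J3}) follows from (\ref{eq:J2}), because $|1-e^{-v}-v|\le|v|^2$ when $|v|\le1$.
\end{proof}

\subsubsection{The lower bound}

Fix $0<\theta<\pi/2$ and put $\kappa=\cos\theta$. Suppose that $\alpha s\le\theta$ and that (\ref{eq:H}) holds. We show that (\ref{eq:H}) then holds with a better constant, provided that $\alpha$ is large in terms of $\theta$.

In the strip $|\im t|\le s$ we have $\re v\ge\kappa|v|$. Hence $\re(1-e^{-v})\ge1-e^{-\kappa|v|}$, and (\ref{eq:J2}) gives
\begin{equation}\label{eq:ReJ}
\re J\ge\kappa|w|/3\qquad\text{for }1\le\re t\le2 .
\end{equation}
Let $2\le\re r\le3$. Both $J(r-1)$ and $v(r)$ have real part at least $\kappa|v(r)|/3$. By (\ref{eq:J3}),
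\[ \left|e^{-J(r-1)}-e^{-v(r)}\right|\le C\lambda|v(r)|^2e^{-\kappa|v(r)|/3}. \]
Use (\ref{eq:J2}) at $t=2$, and integrate (\ref{eq:J}) from there. We find a constant $C_\theta$, depending only on $\theta$, such that
\begin{equation}\label{eq:J4}
\left|J-\lambda^{-1}(1-e^{-v})\right|\le C_\theta\qquad\text{for }2\le\re t\le3 .
\end{equation}
In this range $|v|\ge1$, so $\re J\ge(1-e^{-\kappa})e^\alpha-C_\theta$. It follows that $\ell\le\lambda$ on $[2,3]$.

By Lemma~\ref{lem:real}, the maximum of $N$ on $[3,p-1]$ is attained at an endpoint, so it is at most $e\lambda$. Property (P) now gives $\ell\le\frac32e\lambda$ on $[2,p-1]$. By periodicity, (\ref{eq:H}) holds with $\frac32$ in place of $2$. Moreover, (\ref{eq:J1}) and (\ref{eq:ReJ}) show that $\re J\ge-C$ for $-1\le\re t\le2$. Hence $M(s)\le Ce^{2\alpha}$.

Condition (\ref{eq:H}) holds for $s=0$ by Lemma~\ref{lem:real}, and $\max_{[-3,-1]}\ell$ depends continuously on $s$. Therefore (\ref{eq:H}) holds for every $s<\min\{\sigma,\theta/\alpha\}$, and $M(s)\le Ce^{2\alpha}$ for all these $s$. By the last statement of Lemma~\ref{lem:cont}, $\sigma>\theta/\alpha$. This proves that $\liminf\alpha\sigma(\alpha)\ge\pi/2$.

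\subsubsection{The upper bound}

Fix $\pi/2<\theta<\theta'<\theta''<\pi$, and suppose that $\alpha\sigma>\theta''$ for arbitrarily large $\alpha$. For such $\alpha$, apply Proposition~\ref{prop:growth} with $\delta=(\theta''-\theta')/\alpha$. By Lemma~\ref{lem:real},
\begin{equation}\label{eq:7}
M(\theta'/\alpha)\le e^{7\alpha}.
\end{equation}
Thus $7\alpha-\re x$ is a nonnegative harmonic function in $S(\theta'/\alpha)$. Take $s=\theta/\alpha$. For real $\tau$ and $|r|\le s$, Harnack's inequality gives
\[ 7\alpha-\re x(\tau+ir)\ge c\,[7\alpha-x(\tau)],\qquad c=\frac{\theta'-\theta}{\theta'+\theta}. \]
Choose $L\ge3$ with $cL\ge16$. On $[-L-1,-L]$ we have $x\le-L\alpha/2$ by Lemma~\ref{lem:real}, and therefore $\ell\le\lambda$. By (P) and Lemma~\ref{lem:real}, condition (\ref{eq:H}) holds.

Now apply (\ref{eq:J3}) at $t=\frac32+i\theta/\alpha$, where $w=e^{\alpha/2}e^{i\theta}$. We get $|J-w|\le C$, and so
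\[ \log|N(t)|=\frac{3\alpha}2-\re J(t)\ge e^{\alpha/2}|\cos\theta|-C . \]
For large $\alpha$ this contradicts (\ref{eq:7}). Since $\theta''$ can be taken arbitrarily close to $\pi/2$, we conclude that $\alpha\sigma(\alpha)\to\pi/2$.

It remains to evaluate (\ref{eq:decay}). We have $x(p)=0$, and $N\le e\lambda$ on $[2,p-1]$. By (\ref{eq:J}) and (\ref{eq:J4}) with $s=0$,
\[ \alpha p=J(p)=J(3)+\alpha\int_2^{p-1}N\,dt=e^\alpha+O(1)+O(\alpha p\lambda). \]
Hence $\alpha pe^{-\alpha}\to1$, in agreement with \cite{N83}, and
\[ \omega\sigma=\frac{2\pi\,\alpha\sigma}{\alpha p}=(\pi^2+o(1))\,e^{-\alpha}. \]
This completes the proof of Theorem~\ref{thm:width}. \qed

\section{Future Work}\label{sec:future}

Theorem~\ref{thm:main}(b) shows that the singular points on $\Gamma$ form a nonempty, closed, nowhere dense set when the period is rational. We do not know whether this set is finite modulo $p$, or what the singularities look like. We also have no closed form for the constant $R$. Since the nature of the boundary changes between rational and irrational periods, it would be interesting to know whether $\sigma(\alpha)$ fails to be differentiable at the parameters with rational period.

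The proof of Theorem~\ref{thm:main}(a) works for any entire feedback function, once $\sigma$ is known to be finite. The proof of (b) uses the exponential in an essential way, because an upper bound on the harmonic function $\re x$ must control the feedback. Whether the same dichotomy holds for Nicholson's blowflies equation or for the Mackey--Glass equation is left open.

\end{document}
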